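\documentclass[11pt]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fP}{\mathfrak{P}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Virtually Unipotent Curves in Compact 3-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An element of a group is virtually unipotent if its eigenvalues are roots of unity in every finite-dimensional representation of the group, over every field. We determine all such elements in the fundamental group of a graph manifold. A nontrivial one exists whenever the manifold has no metric of nonpositive curvature, which proves a conjecture of Douba. For an arbitrary compact 3-manifold, we show that an infinite-order element of the fundamental group is virtually unipotent if and only if it does not generate a virtual retract, if and only if its translation length vanishes in every action on a CAT(0) space. We also construct a single faithful real representation in which every other infinite-order element has an eigenvalue that is not a root of unity.
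\end{abstract}

\maketitle

\section{Introduction}

Representations in this article are finite-dimensional, and are allowed to be over any field unless we say otherwise. An invertible matrix is {\it virtually unipotent} if each of its eigenvalues is a root of unity. Such a matrix has finite order if it is unitary, or if the field has positive characteristic. The relations of a group can force a given element to be represented by such a matrix.

\begin{remark}\label{determinant}
Suppose $f\in\Gamma$ is a product of commutators of elements that centralize $f$, and let $\rho$ be a representation of $\Gamma$. Those elements preserve each generalized eigenspace of $\rho(f)$. Hence $\rho(f)$ has determinant $1$ on each of these spaces, and is virtually unipotent. See \cite{But17,Dou21a} for this argument and for refinements of it.
\end{remark}

The following definition is taken from \cite{Dou21a}.

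\begin{definition}
An element $\gamma$ of a group $\Gamma$ is {\it virtually unipotent} if the matrix $\rho(\gamma)$ is virtually unipotent for every representation $\rho$ of $\Gamma$.
\end{definition}

\begin{remark}\label{finiteindex}
Let $\Gamma_0$ have finite index in $\Gamma$, and suppose $\gamma^n\in\Gamma_0$ with $n\geq1$. By restricting and inducing representations, one sees that $\gamma$ is virtually unipotent in $\Gamma$ exactly when $\gamma^n$ is virtually unipotent in $\Gamma_0$.
\end{remark}

Manifolds are assumed connected. We call a manifold {\it NPC} if it carries a Riemannian metric of nonpositive sectional curvature. By a {\it graph manifold} we mean a closed orientable irreducible 3-manifold that is not Seifert but has only Seifert blocks in its JSJ decomposition. Douba \cite{Dou21a} found a nontrivial virtually unipotent element in the fundamental group of each non-NPC graph manifold with product blocks and a single JSJ torus. He conjectured that such an element exists for every closed aspherical 3-manifold that is not NPC. We prove the conjecture and identify all of the virtually unipotent elements.

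\begin{theorem}\label{main}
Let $M$ be a closed aspherical 3-manifold that is not NPC. Then $\pi_1(M)$ contains a nontrivial virtually unipotent element.

Suppose moreover that $M$ is a graph manifold whose JSJ blocks are products of $S^1$ with surfaces of negative Euler characteristic. Then an element of $\pi_1(M)$ is virtually unipotent if and only if it is conjugate into one of the subgroups $K_w$ of the JSJ torus groups listed in \eqref{list}.
\end{theorem}

The groups $K_w$ are read off from the kernel of a rational quadratic form with one variable for each block. On a given JSJ torus, $K_w$ may be trivial, infinite cyclic, or the whole torus group. Every graph manifold without Sol geometry has a finite cover with blocks as in Theorem \ref{main}, so by Remark \ref{finiteindex} the hypothesis on the blocks costs nothing. As an example, take the mapping torus of a product of positive Dehn twists about disjoint essential curves on a closed orientable hyperbolic surface. Its virtually unipotent elements are exactly the conjugates of powers of those curves (Remark \ref{examples}).

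Our second theorem characterizes virtually unipotent elements in the fundamental group of any compact 3-manifold. In particular, it shows that one representation suffices to recognize them.

\begin{theorem}\label{equivalence}
Let $\Gamma$ be the fundamental group of a compact 3-manifold. There is a faithful representation $\rho_0:\Gamma\to\GL(n,\R)$, for some $n$, such that the following are equivalent for every $\gamma\in\Gamma$ and every prime $p$:
\begin{enumerate}[label=(\roman*)]
\item $\gamma$ is virtually unipotent;\label{evu}
\item the matrix $\rho_0(\gamma)$ is virtually unipotent;\label{eone}
\item $\gamma$ has finite order in every unitary representation of $\Gamma$;\label{eunitary}
\item $\gamma$ has finite order in every representation of $\Gamma$ in characteristic $p$;\label{echar}
\item the translation length $\lim_{k\to\infty}d(o,\gamma^ko)/k$ is zero for every isometric action of $\Gamma$ on a CAT(0) space $(X,d)$ and every $o\in X$;\label{ecat}
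\item $\gamma$ has finite order, or $\langle\gamma\rangle$ is not a virtual retract of $\Gamma$.\label{eretract}
\end{enumerate}
\end{theorem}

Here a {\it virtual retract} is a retract of a finite-index subgroup. The conjecture in \cite{Dou21a} was stated as the equivalence of the first six conditions below.

\begin{corollary}\label{cor}
For a closed aspherical 3-manifold $M$ with fundamental group $\Gamma$, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $M$ is NPC;\label{cnpc}
\item a finite-index subgroup of $\Gamma$ embeds in a finitely generated right-angled Artin group (RAAG);\label{craag}
\item $\Gamma$ has a faithful unitary representation;\label{cunitary}
\item $\Gamma$ has a faithful representation in positive characteristic;\label{cchar}
\item $\Gamma$ has a faithful representation with no unipotent matrix of infinite order in its image;\label{cniu}
\item the identity is the only virtually unipotent element of $\Gamma$;\label{cvu}
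\item every cyclic subgroup of $\Gamma$ is a virtual retract.\label{cvrc}
\end{enumerate}
\end{corollary}

The corollary is deduced as follows. By work of Agol \cite{Ago13}, Liu \cite{Liu13} and Przytycki--Wise \cite{PW18}, \ref{cnpc} implies \ref{craag}. Condition \ref{craag} implies \ref{cunitary} by \cite{Ago18} and \ref{cchar} by \cite{BG19}. Either of these gives \ref{cniu}, and \ref{cniu} gives \ref{cvu} because $\Gamma$ is torsion-free. So far this is the argument of \cite{Dou21a}. Theorem \ref{main} supplies the missing implication from \ref{cvu} to \ref{cnpc}, and \ref{cvu} is equivalent to \ref{cvrc} by Theorem \ref{equivalence}.

\begin{remark}
The closest earlier result for a general non-NPC graph manifold is also due to Douba \cite{Dou21b}: each representation $\rho:\pi_1(M)\to\SL(n,\mathbb{C})$ sends some nontrivial element of a JSJ torus group to a unipotent matrix. That element is allowed to depend on $\rho$. For complex representations one can remove the dependence by forming direct sums, but this does not tell us which curves occur, and it does not cover positive characteristic. The equivalence of \ref{cnpc}--\ref{cniu} was already known from \cite{Dou21b} together with work of Button \cite{But19} and Leeb \cite{Lee95}. Aschenbrenner--Friedl--Wilton \cite{AFW15} showed that \ref{cvrc} fails for graph manifolds that are not virtually fibered.
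\end{remark}

\begin{remark}
Linearity of all compact 3-manifold groups was recently proved by Wise \cite{Wis26} and by Wu--Ye \cite{WY26}. What Theorem \ref{equivalence} adds is that $\rho_0$ sends an element to a virtually unipotent matrix only if every representation does. For a suitable finite cover of a graph manifold, $\rho_0$ is the sum of a five-dimensional representation built as in \cite{Wis26} and a four-dimensional monomial representation. The first summand alone would not do, since it is unipotent on every JSJ torus group.
\end{remark}

\begin{remark}
Our proofs use the system of equations by which Buyalo--Kobel'skii \cite{BK95} characterized NPC graph manifolds. The quadratic form mentioned above is essentially the one in the spectral criterion for nonpositive curvature described by Buyalo--Svetlov \cite{BS05}. We show that every representation and every CAT(0) action gives a possibly degenerate solution of this system. We then find the least degenerate solution, and realize it by a homomorphism to a virtually abelian group. This last step is an algebraic relative of the constructions of virtual fibrations and virtually embedded surfaces in \cite{Neu97,BS05}.
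\end{remark}

\subsection*{Organization} Section \ref{preliminaries} sets up notation, records the results we quote, and gives one criterion for an element to be virtually unipotent and another for it not to be. Theorem \ref{main} is proved in Section \ref{proofofmain}, and Theorem \ref{equivalence} in Section \ref{proofofequivalence}.

\section{Preliminaries}\label{preliminaries}

\subsection{Definitions}

Our graphs are finite and connected, with vertex set $\cV$ and set of oriented edges $\cW$. An edge $w\in\cW$ runs from $w^-$ to $w^+$, its reverse is $\bar w$, and $\partial v=\{w\in\cW: w^-=v\}$. A loop at $v$ thus contributes two elements to $\partial v$. All sums over edges are over oriented edges. We write $[x,y]=xyx^{-1}y^{-1}$.

A graph of groups \cite{Ser80} consists of groups $G_v$ and $L_w=L_{\bar w}$, and injections $\iota_w:L_w\to G_{w^-}$. Its {\it path group} is generated by the $G_v$ and the letters $w$, subject to $\bar w=w^{-1}$ and $w\,\iota_{\bar w}(h)\,w^{-1}=\iota_w(h)$. Its fundamental group $\Gamma$ is the subgroup given by words that follow a closed path at a base vertex. We regard $G_v$ and $L_w$ as subgroups of $\Gamma$, defined up to conjugacy. Suppose we are given homomorphisms $\rho_v:G_v\to G$ and elements $C_w\in G$ with
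\begin{equation}\label{gluing}
C_{\bar w}=C_w^{-1},\qquad C_w\,\rho_{w^+}(\iota_{\bar w}h)\,C_w^{-1}=\rho_{w^-}(\iota_wh)\quad\text{for }h\in L_w.
\end{equation}
These define a homomorphism on the path group, and hence a homomorphism $\Gamma\to G$ whose restriction to each $G_v$ is conjugate to $\rho_v$.

An element of $\Gamma$ is {\it hyperbolic} if it is not conjugate into a vertex group. It then has an axis in the Bass--Serre tree, and is conjugate in the path group to a {\it cyclically reduced} word $w_1g_1\cdots w_rg_r$ with $r\geq 1$. This means, with indices modulo $r$, that $w_i^+=w_{i+1}^-$, that $g_i\in G_{w_i^+}$, and that $g_i\notin\iota_{\bar w_i}(L_{w_i})$ whenever $w_{i+1}=\bar w_i$.

Let $\fP$ be the class of graph manifolds whose JSJ blocks have the form $M_v=\Sigma_v\times S^1$, with $\Sigma_v$ orientable and $\chi(\Sigma_v)<0$. A finite cover of $M\in\fP$ is again in $\fP$, and its JSJ decomposition is lifted from that of $M$. The JSJ decomposition presents $\pi_1(M)$ as the fundamental group of a graph of groups, with $G_v=\pi_1(M_v)$ and with $L_w\cong\Z^2$ the group of a JSJ torus. We write $L_w$ additively. Orient $M$, and orient the two factors of each block so that the product orientation is that of $M$. Then
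\begin{equation}\label{presentation}
G_v=\Big\langle x_1,y_1,\dots,x_g,y_g,\ z_w\ (w\in\partial v)\ \Big|\ \prod_{w\in\partial v}z_w=\prod_{i=1}^g[x_i,y_i]\Big\rangle\times\langle f_v\rangle,
\end{equation}
where $g$ is the genus of $\Sigma_v$, the $z_w$ are its oriented boundary curves, and $f_v$ is the fiber. For $w\in\partial v$, let $(z_w,f_w)$ be the basis of $L_w$ that $\iota_w$ sends to $(z_w,f_v)$. Define integers $a_w,b_w$ and the {\it charge} $k_v\in\Q$ by
\[
f_{\bar w}=a_wf_w+b_wz_w,\qquad k_v=\sum_{w\in\partial v}\frac{a_w}{b_w}.
\]
We have $b_w\neq0$ because the fibers on the two sides of a JSJ torus are not parallel. Moreover, $b_w$ is the intersection number of $f_{\bar w}$ with $f_w$ for the boundary orientation on the $w^-$ side. The other side induces the opposite orientation, so $b_{\bar w}=b_w$.

\begin{definition}
A {\it compatible family} on $M\in\fP$ is a collection of positive semidefinite symmetric bilinear forms $\langle\cdot,\cdot\rangle_w=\langle\cdot,\cdot\rangle_{\bar w}$ on the planes $L_w\otimes\R$ with the following property: for each $v$ there is a homomorphism $\beta_v:G_v\to\R$ such that $\beta_v\circ\iota_w=\langle f_w,\cdot\rangle_w$ for all $w\in\partial v$.
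\end{definition}

By \eqref{presentation}, $\beta_v$ exists if and only if $\langle f_w,f_w\rangle_w$ is the same for all $w\in\partial v$ and $\sum_{w\in\partial v}\langle f_w,z_w\rangle_w=0$. Write $\ell_v^2$ for the common value, and put $p_w=\langle f_w,f_{\bar w}\rangle_w$. Since $z_w=(f_{\bar w}-a_wf_w)/b_w$, a compatible family is the same thing as a collection of numbers $\ell_v\geq0$ and $p_w=p_{\bar w}$ with
\begin{equation}\label{bkn}
|p_w|\leq\ell_{w^-}\ell_{w^+}\quad(w\in\cW),\qquad k_v\ell_v^2=\sum_{w\in\partial v}\frac{p_w}{b_w}\quad(v\in\cV).
\end{equation}

We need one direction of the criterion of Buyalo--Kobel'skii \cite{BK95}; see also \cite{Lee95,KL96,BS05}.

\begin{theorem}\label{npc}
If $M\in\fP$ carries a compatible family of positive definite forms, then $M$ is NPC.
\end{theorem}

We recall the construction of the metric. Give $\Sigma_v$ a nonpositively curved metric that is a product near the boundary, and in which the length of the curve $z_w$ is the norm of the component of $z_w\in L_w$ orthogonal to $f_w$. Let $G_v$ act on $\widetilde\Sigma_v\times\R$ by deck transformations on the first factor and by the translations $\beta_v/\ell_v$ on the second. The boundary tori of the quotients carry the prescribed flat metrics, so the blocks fit together.

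We also use the following known facts.

\begin{theorem}\label{known}
\leavevmode
\begin{enumerate}[label=(\arabic*)]
\item \textup{\cite{Ago13,Liu13,PW18}} A closed aspherical 3-manifold is NPC if and only if its fundamental group virtually embeds in a finitely generated RAAG. In particular, it is NPC if some finite cover is.\label{special}
\item \textup{(Geometrization, \cite{Lee95}, \cite[Lemma 2.1]{KL98})} A closed aspherical 3-manifold that is not NPC is finitely covered by one of the following: an orientable circle bundle with nonzero Euler number over an orientable surface of positive genus, a torus bundle with Anosov monodromy, or a member of $\fP$. Each member of $\fP$ has a finite cover in which every $\Sigma_v$ has positive genus.\label{covers}
\item \textup{\cite{WZ10}} Let $M\in\fP$ and let $P$ be a vertex or edge group of $\Gamma=\pi_1(M)$. Then $P$ is separable in $\Gamma$, and each finite-index subgroup of $P$ contains $P\cap\Gamma_0$ for some finite-index normal subgroup $\Gamma_0$ of $\Gamma$.\label{efficient}
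\end{enumerate}
\end{theorem}

\subsection{Basic lemmas}

The next definition lets us treat representations and CAT(0) actions together. We write $Z(f)$ for the centralizer of $f$.

\begin{definition}
An {\it energy} on a group $\Gamma$ is a conjugation-invariant function $Q:\Gamma\to[0,\infty)$ such that $Q(g^n)=n^2Q(g)$ for all $g\in\Gamma$ and $n\in\Z$, and such that, for each $f\in\Gamma$, the function
\[
g\longmapsto\langle f,g\rangle:=\tfrac12\big(Q(fg)-Q(f)-Q(g)\big)
\]
is a homomorphism $Z(f)\to\R$. An element of $\Gamma$ is {\it null} if every energy vanishes on it.
\end{definition}

Energies pull back under homomorphisms. On an abelian subgroup, $\langle\cdot,\cdot\rangle$ is symmetric and biadditive, with $\langle g,g\rangle=Q(g)\geq0$. It follows that an energy on $\pi_1(M)$, for $M\in\fP$, gives a compatible family, with $\beta_v=\langle f_v,\cdot\rangle$.

The first lemma is a quadratic version of Remark \ref{determinant}.

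\begin{lemma}\label{linear}
Null elements are virtually unipotent.
\end{lemma}

\begin{proof}
Let $\rho$ be a representation of $\Gamma$ over a field $\F$, which we may take to be algebraically closed. Given a homomorphism $\nu:\F^*\to\R$, put $Q(g)=\sum\nu(\mu)^2$, where $\mu$ runs over the eigenvalues of $\rho(g)$ with multiplicity. This function is conjugation-invariant and satisfies $Q(g^n)=n^2Q(g)$.

Let $E_\lambda$ be the generalized $\lambda$-eigenspace of $\rho(f)$. If $g\in Z(f)$, then $\rho(g)$ preserves $E_\lambda$, and the eigenvalues of $\rho(fg)$ on $E_\lambda$ are those of $\rho(g)$ multiplied by $\lambda$. Hence
\[
\langle f,g\rangle=\sum_\lambda\nu(\lambda)\,\nu\big(\det\rho(g)|_{E_\lambda}\big),
\]
which is additive in $g$. So $Q$ is an energy. If $\rho(\gamma)$ has an eigenvalue $\mu$ of infinite order, then since $\R$ is divisible we can choose $\nu$ with $\nu(\mu)=1$. Then $Q(\gamma)>0$, and $\gamma$ is not null.
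\end{proof}

For the next lemma, compare the splitting theorem of Duchesne \cite[Proposition 6.2]{Duc15} and its use in \cite{Dou21b}. Those require a visibility hypothesis on the space, which we avoid.

\begin{lemma}\label{cat}
A null element of $\Gamma$ has translation length zero in every isometric action of $\Gamma$ on a CAT(0) space.
\end{lemma}

\begin{proof}
Fix a base point $o$, and put $|g|=d(o,go)$ and $\tau(g)=\lim|g^n|/n$. We show that $Q=\tau^2$ is an energy. Only the additivity of $\langle f,\cdot\rangle$ needs proof.

Any four points of a CAT(0) space satisfy the Cauchy--Schwarz inequality \cite{BN08}
\[
\big|d(a,e)^2+d(b,c)^2-d(a,c)^2-d(b,e)^2\big|\leq2\,d(a,b)\,d(c,e).
\]
For $g,k,h\in\Gamma$, we take $(a,b,c,e)=(o,g^{-1}o,ko,kho)$ and obtain
\begin{equation}\label{fourpoint}
\big|\,|gkh|^2-|gk|^2-|kh|^2+|k|^2\,\big|\leq2|g||h|.
\end{equation}
Suppose $g$ and $h$ commute. Apply \eqref{fourpoint} to the triple $(g^n,g^{-n}h^n,g^n)$, divide by $n^2$, and let $n\to\infty$. This gives $Q(gh)+Q(g^{-1}h)\leq2Q(g)+2Q(h)$. The same inequality for the pair $gh,g^{-1}h$ is the reverse one. Thus $Q$ obeys the parallelogram law on every abelian subgroup, and so $\langle\cdot,\cdot\rangle$ is biadditive there.

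Now fix $f\in\Gamma$ and a nonprincipal ultrafilter $\omega$ on $\mathbb{N}$. For $g\in Z(f)$ put
\[
\beta(g)=\lim_{N\to\omega}\frac1{N^2}\sum_{n=0}^{N-1}\big(|f^ng|^2-|f^n|^2\big).
\]
The $n$th summand is at most $|g|(2|f^n|+|g|)$ in absolute value, so the limit is finite and $|\beta(g)|\leq\tau(f)|g|$. By \eqref{fourpoint} with $k=f^n$, each summand is additive on $Z(f)$ up to an error bounded independently of $n$. Hence $\beta$ is a homomorphism. Applying the bound to powers of $g$ gives $\beta(g)^2\leq Q(f)Q(g)$. For $g=f$ the sum telescopes, so $\beta(f)=Q(f)$.

Expanding $\beta(f^ng)^2\leq Q(f)Q(f^ng)$, we now find
\[
2n\,Q(f)\big(\beta(g)-\langle f,g\rangle\big)\leq Q(f)Q(g)-\beta(g)^2\qquad\text{for all }n\in\Z.
\]
If $Q(f)>0$, it follows that $\langle f,\cdot\rangle=\beta$ on $Z(f)$. If $Q(f)=0$, then $0\leq Q(f^ng)=2n\langle f,g\rangle+Q(g)$ for all $n\in\Z$, so $\langle f,\cdot\rangle=0$ on $Z(f)$. In both cases $\langle f,\cdot\rangle$ is a homomorphism.
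\end{proof}

We turn to the opposite kind of element.

\begin{definition}
An element $\gamma\in\Gamma$ is {\it visible} if there are a finite-index subgroup $\Gamma_0$, a power $\gamma^n\in\Gamma_0$, and a homomorphism $\phi:\Gamma_0\to\Z$ with $\phi(\gamma^n)\neq0$.
\end{definition}

Visibility is unaffected by conjugation, by taking nonzero powers, and by passing between a group and a finite-index subgroup. An element is visible if its image under some homomorphism is visible.

\begin{lemma}\label{visible}
An element $\gamma$ of a group $\Gamma$ is visible if and only if it has infinite order and $\langle\gamma\rangle$ is a virtual retract. A visible element satisfies none of the conditions \ref{evu}, \ref{eunitary}, \ref{echar}, \ref{ecat} of Theorem \ref{equivalence}.
\end{lemma}

\begin{proof}
A generator of an infinite cyclic virtual retract is clearly visible. Conversely, let $\Gamma_0$ and $\phi$ be as in the definition, where we may assume $\Gamma_0$ is normal. Put $\Gamma_1=\Gamma_0\langle\gamma\rangle$. The transfer $\Gamma_1\to\Gamma_0^{\mathrm{ab}}$ sends $\gamma$ to the class of $\gamma^{[\Gamma_1:\Gamma_0]}$. Composing it with $\phi$ gives $\phi_1:\Gamma_1\to\Z$ with $\phi_1(\gamma)\neq0$, and the finite-index subgroup $\phi_1^{-1}(\phi_1(\gamma)\Z)$ retracts onto $\langle\gamma\rangle$.

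Inducing $\phi$ gives a homomorphism $\Gamma\to\Z^d\rtimes\Sym(d)$, where $d=[\Gamma:\Gamma_0]$, that sends a power of $\gamma$ to a nonzero element of $\Z^d$. The target acts isometrically on Euclidean space $\R^d$, with $\Z^d$ acting by translations. It also embeds, by monomial matrices, in $\mathrm{U}(d)$ and in $\GL(d,\F_p(t))$. This proves the second statement.
\end{proof}

\begin{lemma}\label{raag}
Let $\Gamma$ be a torsion-free group that virtually embeds in a finitely generated RAAG. Then every nontrivial element of $\Gamma$ is visible, and $\Gamma$ has a real representation that sends no nontrivial element to a virtually unipotent matrix.
\end{lemma}

\begin{proof}
Cyclic subgroups of a finitely generated RAAG are virtual retracts \cite{Min21}, which gives the first claim.

For the second we use Agol's observation \cite{Ago18} that such a RAAG embeds in an orthogonal group. Indeed, it embeds in a right-angled Coxeter group \cite{DJ00}. Consider the reflection representation of the latter for the Gram matrix with diagonal entries $1$, and with off-diagonal entries $0$ or $-t$ according as two generators commute or not. Its matrix entries lie in $\Z[t]$. It is faithful for $t=1$ by Tits' theorem, hence for every transcendental $t$, and the Gram matrix is positive definite for small $t$. After inducing, we obtain a faithful orthogonal representation of $\Gamma$. A virtually unipotent orthogonal matrix has finite order, so the claim follows.
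\end{proof}

Lemma \ref{raag} applies to finitely generated free groups. By Theorem \ref{known}\ref{special}, it also applies to the fundamental group of a closed orientable surface $S$ of positive genus, since $S\times S^1$ is NPC.

\begin{lemma}\label{hyperbolic}
Let $\Gamma$ be the fundamental group of a graph of groups whose edge groups are separable in $\Gamma$. Then every hyperbolic element $\gamma\in\Gamma$ is visible.
\end{lemma}

\begin{proof}
Let $X$ be the Bass--Serre tree. Up to the action of $\langle\gamma\rangle$, the axis of $\gamma$ contains only finitely many pairs $e\neq e'$ of oriented edges with a common origin. If $e'=ge$ for some $g\in\Gamma$, then $g$ is outside the stabilizer $\Gamma_e$. By separability there is a finite-index normal subgroup $\Gamma_0$ with $g\notin\Gamma_0\Gamma_e$, that is, with $e'\notin\Gamma_0e$. Choose one $\Gamma_0$ that serves for all the pairs. Then the axis immerses in the finite graph $\Gamma_0\backslash X$. So a power of $\gamma$ has nontrivial image under the natural map from $\Gamma_0$ to the free group $\pi_1(\Gamma_0\backslash X)$, and Lemma \ref{raag} applies.
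\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofofmain}

Let $M\in\fP$. Given a function $s:\cV\to\{\pm1\}$, call an edge $w$ {\it internal} if $s_{w^-}=s_{w^+}$, and define a quadratic form on $\R^{\cV}$ by
\[
H_s(r)=\sum_{v}s_vk_vr_v^2-\sum_{w\text{ internal}}\frac{r_{w^-}r_{w^+}}{|b_w|}.
\]
We call $s$ an {\it obstruction} if $H_s$ is positive semidefinite and at least one charge is nonzero. The following lemma is a form of the spectral criterion in \cite{BS05}. We give a direct proof in our notation.

\begin{lemma}\label{signs}
If $M\in\fP$ is not NPC, then it has exactly one obstruction $s$. It is determined by two rules: if $k_v\neq0$ then $s_v=\sgn k_v$, and if $k_v=0$ then no edge at $v$ is internal.
\end{lemma}

\begin{proof}
Consider the vector space of pairs $(q,p)\in\R^{\cV}\times\R^{\cW}$ with $p_w=p_{\bar w}$. Let $\mathcal{C}$ be the nonempty open convex cone on which all the matrices $\left(\begin{smallmatrix}q_{w^-}&p_w\\p_w&q_{w^+}\end{smallmatrix}\right)$ are positive definite. By Theorem \ref{npc} and \eqref{bkn}, $\mathcal{C}$ misses the common kernel of the linear forms $\Phi_v=k_vq_v-\sum_{w\in\partial v}p_w/b_w$. By the separation theorem for convex sets, some linear combination
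\[
\sum_vt_v\Phi_v=\sum_vt_vk_vq_v-\sum_w\frac{t_{w^-}+t_{w^+}}{2b_w}\,p_w
\]
is positive on $\mathcal{C}$. Taking $p=0$ shows that $t_vk_v\neq0$ for some $v$. For any numbers $\ell_v\geq0$, the points with $q_v=\ell_v^2$ and $p_w=\pm\ell_{w^-}\ell_{w^+}$ lie in the closure of $\mathcal{C}$. With suitable signs we get
\begin{equation}\label{dual}
\sum_vt_vk_v\ell_v^2\ \geq\ \sum_w\frac{|t_{w^-}+t_{w^+}|}{2|b_w|}\,\ell_{w^-}\ell_{w^+}.
\end{equation}
Suppose some $t_v$ vanishes. By connectedness we may assume that $v$ has a neighbor $v'$ with $t_{v'}\neq0$. Letting $\ell_v\to\infty$ while all other coordinates equal $1$ then contradicts \eqref{dual}. So we may put $s_v=\sgn t_v$. Substitute $\ell_v=|r_v|/\sqrt{|t_v|}$ in \eqref{dual}, discard the edges that are not internal, and use $|t_{w^-}+t_{w^+}|\geq2\sqrt{t_{w^-}t_{w^+}}$ on the others. The result is $H_s(r)\geq0$, so $s$ is an obstruction.

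For any obstruction $s$, the coefficient of $r_v^2$ in $H_s$ is nonnegative and at most $s_vk_v$. This gives the first rule. If $k_v=0$, that coefficient vanishes, so by semidefiniteness $H_s$ does not involve $r_v$ at all. This gives the second rule. The rules determine $s$ because the graph is connected and some charge is nonzero.
\end{proof}

Fix an obstruction $s$. A {\it cluster} is a component of the graph formed by all the vertices and the internal edges. The form $H_s$ is the orthogonal sum of its restrictions to the clusters, and its kernel is given by the equations
\begin{equation}\label{kernel}
s_vk_vr_v=\sum_{\substack{w\in\partial v\\ w\text{ internal}}}\frac{r_{w^+}}{|b_w|}\qquad(v\in\cV).
\end{equation}
On each cluster, the kernel is either zero or spanned by a vector of positive integers. This is the usual Perron--Frobenius argument. If $r$ is in the kernel, then so is $|r|=(|r_v|)_v$, because $0\leq H_s(|r|)\leq H_s(r)$. Equation \eqref{kernel} for $|r|$ shows that if $r$ vanishes at one vertex of a cluster, then it vanishes on the whole cluster. So the kernel on a cluster has dimension at most one, and it is rational because $H_s$ is.

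Define $m:\cV\to\Z_{\geq0}$ to be zero on the clusters where $H_s$ is definite, and to be the primitive positive kernel vector on each of the other clusters. Put
\[
\epsilon_w=\epsilon_{\bar w}=\begin{cases}s_{w^-}\sgn b_w&\text{if $w$ is internal,}\\0&\text{otherwise.}\end{cases}
\]
The subgroups $K_w=K_{\bar w}\subset L_w$ in Theorem \ref{main} are
\begin{equation}\label{list}
K_w=\begin{cases}
L_w&\text{if }m_{w^-}=m_{w^+}=0,\\
\Z f_w&\text{if }m_{w^-}=0<m_{w^+},\\
\Z f_{\bar w}&\text{if }m_{w^+}=0<m_{w^-},\\
L_w\cap\Q\,(m_{w^+}f_w-\epsilon_wm_{w^-}f_{\bar w})&\text{if }m_{w^-},m_{w^+}>0\text{ and $w$ is internal,}\\
0&\text{if }m_{w^-},m_{w^+}>0\text{ and $w$ is not internal.}
\end{cases}
\end{equation}

Most of Theorem \ref{main} is contained in the following statement.

\begin{theorem}\label{classification}
Suppose $M\in\fP$ has an obstruction. Then some $K_w$ is nonzero. Every element of $\pi_1(M)$ that is conjugate into some $K_w$ is null, and every other element is visible.
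\end{theorem}

The proof uses three lemmas. The first finds the least degenerate compatible family. Call a compatible family {\it elementary} if $p_w\in\{0,\pm\ell_{w^-}\ell_{w^+}\}$ for every $w$.

\begin{lemma}\label{extremal}
Suppose $M\in\fP$ has an obstruction.
\begin{enumerate}[label=(\arabic*)]
\item In every compatible family, $\langle h,h\rangle_w=0$ for all $w$ and all $h\in K_w$.
\item The numbers $\ell_v=m_v$ and $p_w=\epsilon_wm_{w^-}m_{w^+}$ define an elementary compatible family in which $\langle h,h\rangle_w>0$ for all $w$ and all $h\in L_w\setminus K_w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $(\ell,p)$ satisfy \eqref{bkn}. Multiply the equation at $v$ by $s_v$ and sum over $v$. The terms for $w$ and $\bar w$ cancel unless $w$ is internal, so
\[
0=\sum_vs_vk_v\ell_v^2-\sum_{w\text{ internal}}\frac{\epsilon_wp_w}{|b_w|}
=H_s(\ell)+\sum_{w\text{ internal}}\frac{\ell_{w^-}\ell_{w^+}-\epsilon_wp_w}{|b_w|}.
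\]
Every term on the right is nonnegative, and must therefore vanish. Thus $\ell$ is a multiple of $m$ on each cluster, and $p_w=\epsilon_w\ell_{w^-}\ell_{w^+}$ for each internal edge. In particular $\ell_v=0$ whenever $m_v=0$, which settles the first three cases of \eqref{list}. In the fourth case $w^-$ and $w^+$ lie in the same cluster, and the square norm of $m_{w^+}f_w-\epsilon_wm_{w^-}f_{\bar w}$ is $(m_{w^+}\ell_{w^-}-m_{w^-}\ell_{w^+})^2=0$.

(2) The inequalities in \eqref{bkn} are clear. Since $m$ satisfies \eqref{kernel},
\[
\sum_{w\in\partial v}\frac{p_w}{b_w}=s_vm_v\sum_{\substack{w\in\partial v\\ w\text{ internal}}}\frac{m_{w^+}}{|b_w|}=k_vm_v^2.
\]
So the family is compatible. In the basis $(f_w,f_{\bar w})$ of $L_w\otimes\R$, its Gram matrix is
\[
\begin{pmatrix}m_{w^-}^2&\epsilon_wm_{w^-}m_{w^+}\\ \epsilon_wm_{w^-}m_{w^+}&m_{w^+}^2\end{pmatrix}.
\]
In each case of \eqref{list}, the kernel of this matrix meets $L_w$ exactly in $K_w$.
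\end{proof}

The second lemma realizes elementary families by virtually abelian quotients.

\begin{lemma}\label{realize}
Suppose $M\in\fP$ is given an elementary compatible family.
\begin{enumerate}[label=(\arabic*)]
\item If every $\Sigma_v$ has positive genus, there is a homomorphism $\psi:\pi_1(M)\to\R^4\rtimes\Sym(4)$ that sends each $h\in L_w$ to a vector in $\R^4$ of square length $4\langle h,h\rangle_w$.
\item Whatever the genera, each $h\in L_w$ with $\langle h,h\rangle_w>0$ is visible in $\pi_1(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $p_w=\delta_w\ell_{w^-}\ell_{w^+}$ with $\delta_w=\delta_{\bar w}\in\{0,\pm1\}$. Let $u=(1,1,-1,-1)$, and define $u_w\in\R^4$ and $C_w\in\Sym(4)$ by
\[
(u_w,C_w)=\begin{cases}
\big(u,\ \mathrm{id}\big)&\text{if }\delta_w=1,\\
\big(-u,\ (1\,3)(2\,4)\big)&\text{if }\delta_w=-1,\\
\big((1,-1,1,-1),\ (2\,3)\big)&\text{if }\delta_w=0.
\end{cases}
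\]
Then $C_w=C_{\bar w}=C_w^{-1}$ interchanges $u$ and $u_w$, and $u\cdot u_w=4\delta_w$. Define a linear map $\lambda_w:L_w\otimes\R\to\R^4$ by
\[
\lambda_w(f_w)=\ell_{w^-}u,\qquad\lambda_w(f_{\bar w})=\ell_{w^+}u_w.
\]
Checking on $f_w$ and $f_{\bar w}$, we see that
\begin{equation}\label{lambda}
\lambda_w(h)\cdot\lambda_w(h')=4\langle h,h'\rangle_w,\qquad C_w\lambda_{\bar w}=\lambda_w.
\end{equation}

Fix $v$, and let $\zeta=\sum_{w\in\partial v}\lambda_w(z_w)$. The image of each $\lambda_w$ is orthogonal to $(1,1,1,1)$, and hence so is $\zeta$. By compatibility we also have $\ell_vu\cdot\zeta=4\sum_{w\in\partial v}\langle f_w,z_w\rangle_w=0$. Let $\sigma=(1\,2)(3\,4)$ if $\ell_v>0$, and let $\sigma=(1\,2\,3\,4)$ if $\ell_v=0$. In both cases the fixed space of $\sigma$ is spanned by $(1,1,1,1)$ and $\ell_vu$. Its orthogonal complement is the image of $\sigma-1$, so $\zeta=\sigma y-y$ for some $y\in\R^4$. In the group $\R^4\rtimes\Sym(4)$, this says that $\zeta=[\sigma,y]$.

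Since $\sigma$ fixes $\ell_vu$, the assignment
\[
f_v\mapsto\ell_vu,\qquad z_w\mapsto\lambda_w(z_w),\qquad x_1\mapsto\sigma,\qquad y_1\mapsto y,
\]
with the remaining generators sent to the identity, respects \eqref{presentation}. It defines a homomorphism $\psi_v$ on $G_v$ with $\psi_v\circ\iota_w=\lambda_w$ for $w\in\partial v$. By \eqref{lambda}, the $\psi_v$ and the $C_w$ satisfy \eqref{gluing}, and the resulting $\psi$ has the stated property.

(2) Suppose first that all genera are positive. The subgroup $\psi^{-1}(\R^4)$ has finite index, and its image is a finitely generated free abelian group containing $\psi(h)\neq0$. So $h$ is visible.

In general, take a finite cover in which all genera are positive, by Theorem \ref{known}\ref{covers}, and pull the forms back to its JSJ tori. The fiber of a block covering $M_v$ maps to $f_v^d$ for some $d\neq0$. The pullback of $d\beta_v$ to that block shows that the new family is compatible. The new family is also elementary, since fibers have only been rescaled. A power of $h$ lifts to a JSJ torus of the cover, where it has positive norm and is therefore visible. Hence $h$ is visible.
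\end{proof}

The third lemma handles the elements away from the JSJ tori.

\begin{lemma}\label{nontoral}
Let $M\in\fP$. If $\gamma\in\pi_1(M)$ is not conjugate into any $L_w$, then $\gamma$ is visible.
\end{lemma}

\begin{proof}
Hyperbolic elements are visible by Lemma \ref{hyperbolic} and Theorem \ref{known}\ref{efficient}. So we may assume $\gamma\in G_v$. The projection of $\gamma$ to $\pi_1(\Sigma_v)$ is neither trivial nor peripheral. By Scott's theorem \cite{Sco78}, a power of this projection lifts to a multiple of a simple closed curve $c$ in a finite cover $\Sigma'$ of $\Sigma_v$. The curve $c$ is essential and not peripheral.

We may assume $c$ is nonseparating. Indeed, if $c$ separates, then both sides have negative Euler characteristic, so there is a class in $H^1(\Sigma';\Z/2)$ that vanishes on $c$ and is nonzero on each side. In the associated double cover, each lift of $c$ is nonseparating.

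Choose a closed curve that crosses $c$ once. Algebraic intersection with it is a homomorphism $\pi_1(\Sigma')\to\Z$ that kills all peripheral elements but not $c$. Extend it to $\phi:\pi_1(\Sigma')\times\langle f_v\rangle\to\Z$ by setting $\phi(f_v)=0$. By Theorem \ref{known}\ref{efficient}, there is a finite-index normal subgroup $\Gamma_0$ of $\pi_1(M)$ such that $\Gamma_0\cap G_v$ lies in the domain of $\phi$. In the corresponding cover of $M$, the group $\Gamma_0\cap G_v$ is a vertex group, and $\phi$ vanishes on the incident edge groups. So $\phi|_{\Gamma_0\cap G_v}$ extends to $\Gamma_0$, by zero on the other vertex groups. The extension is nonzero on a power of $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classification}]
Choose $v$ with $k_v\neq0$. If $m_v=0$, then $f_w\in K_w$ for every $w\in\partial v$. If $m_v>0$, then \eqref{kernel} shows that some $w\in\partial v$ is internal, and $K_w$ is infinite cyclic. So some $K_w$ is nonzero.

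Every energy on $\pi_1(M)$ gives a compatible family, so the elements of each $K_w$ are null by Lemma \ref{extremal}(1). The elements of $L_w\setminus K_w$ are visible by Lemmas \ref{extremal}(2) and \ref{realize}(2). Lemma \ref{nontoral} covers the remaining conjugacy classes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $M\in\fP$, both assertions follow from Lemma \ref{signs} and Theorem \ref{classification}, since null elements are virtually unipotent (Lemma \ref{linear}) and visible elements are not (Lemma \ref{visible}). For the first assertion in general, we may pass to a finite cover by Remark \ref{finiteindex} and Theorem \ref{known}\ref{special}. By Theorem \ref{known}\ref{covers}, two cases remain.

If $M$ is a circle bundle with Euler number $e\neq0$, then
\begin{equation}\label{bundle}
\pi_1(M)=\Big\langle x_1,y_1,\dots,x_g,y_g,f\ \Big|\ f\text{ central},\ \prod_{i=1}^g[x_i,y_i]=f^e\Big\rangle.
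\end{equation}
For any energy $Q$, the homomorphism $\langle f,\cdot\rangle$ kills commutators, so $eQ(f)=0$. Thus $f$ is null.

If $M$ is a torus bundle with Anosov monodromy $A$, then $\pi_1(M)=\Z^2\rtimes_A\Z$. An energy gives an $A$-invariant positive semidefinite form on $\R^2$. This form vanishes on both eigenlines of $A$, and hence is zero. Thus every element of $\Z^2$ is null.
\end{proof}

\begin{remark}\label{examples}
Consider the mapping torus of $\prod_cT_c^{n_c}$, where the $T_c$ are Dehn twists about a nonempty collection of disjoint, pairwise nonisotopic essential curves on a closed orientable hyperbolic surface, and each $n_c>0$. With a suitable orientation, $a_w=1$ and $b_w=n_c$ on the edges corresponding to $c$. The constant function $s=1$ is an obstruction, since
\[
H_s(r)=\sum_w\frac{(r_{w^-}-r_{w^+})^2}{2b_w}.
\]
Hence $m=1$ everywhere, and $K_w=\Z z_w$ is generated by the twisting curve.

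Next suppose $M\in\fP$ has one JSJ torus, with $f_{\bar w}=af_w+bz_w$ and $z_{\bar w}=cf_w+dz_w$, so that $ad-bc=-1$. If there is one block, its charge is $(a-d)/b$, and an obstruction exists exactly when $|a-d|\geq2$. Then $K_w$ is infinite cyclic if $|a-d|=2$, and $K_w=L_w$ if $|a-d|>2$. If there are two blocks, the charges are $a/b$ and $-d/b$, and an obstruction exists unless $a=d=0$. Say $a\neq0$. Then $K_w=\Z z_w$ if $c=0$, $K_w=\Z f_w$ if $d=0$, and $K_w=L_w$ otherwise. These groups contain the elements found in \cite{Dou21a}.
\end{remark}

\section{Proof of Theorem \ref{equivalence}}\label{proofofequivalence}

Call a faithful representation $\rho_0:\Gamma\to\GL(n,\R)$ {\it sharp} if, for every $\gamma\in\Gamma$ that is not null, $\gamma$ is visible and $\rho_0(\gamma)$ is not virtually unipotent. We will show that every compact 3-manifold group has a sharp representation.

The next lemma controls the hyperbolic elements. It rests on Shalen's leading-coefficient method \cite{Sha79}, with the rank-one shear used by Wise \cite{Wis26}; see also \cite{DT26}. We apply the method to traces.

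\begin{lemma}\label{bend}
Let $\Gamma$ be the fundamental group of a graph of countable groups, and suppose $\rho_v:G_v\to\GL(n,\R)$ and $C_w\in\GL(n,\R)$ satisfy \eqref{gluing}. Suppose there are subspaces $W_w\subset\R^n$ such that:
\begin{enumerate}[label=(\arabic*)]
\item $C_wW_{\bar w}=W_w$, and $\rho_{w^-}(\iota_wL_w)$ acts trivially on $W_w$ and on $\R^n/W_w$;
\item for $w,w'\in\partial v$ and $g\in G_v$, we have $\rho_v(g)W_{w'}\not\subset W_w$ unless $w=w'$ and $g\in\iota_wL_w$.
\end{enumerate}
Then there is a representation $\rho:\Gamma\to\GL(n,\R)$ that is conjugate to $\rho_v$ on each $G_v$ and sends no hyperbolic element to a virtually unipotent matrix. In particular, $\rho$ is faithful if every $\rho_v$ is.
\end{lemma}

\begin{proof}
Consider the choices of column vectors $\xi_w\in W_w$, and of row vectors $\varphi_w$ vanishing on $W_w$, such that $\xi_w=C_w\xi_{\bar w}$ and $\varphi_{\bar w}=\varphi_wC_w$ for all $w$. These choices form a real vector space. By (1), any one $\xi_{w'}$ and any one $\varphi_w$ can be prescribed independently. So by (2), the function $\varphi_w\rho_v(g)\xi_{w'}$, for $w,w'\in\partial v$, is a nonzero polynomial on this space unless $w=w'$ and $g\in\iota_wL_w$. There are only countably many of these nonzero polynomials, and we fix a choice at which none of them vanishes.

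The matrix $N_w=\xi_w\varphi_w$ has square zero, commutes with $\rho_{w^-}(\iota_wL_w)$, and equals $C_wN_{\bar w}C_w^{-1}$. Pick signs $\kappa_w=-\kappa_{\bar w}$, and for $\theta\in\R$ put
\[
C_w(\theta)=(I+\kappa_w\theta N_w)C_w=C_w+\kappa_w\theta\,\xi_w\varphi_{\bar w}.
\]
These matrices still satisfy \eqref{gluing}, so they define a representation $\rho_\theta$ of $\Gamma$.

Let $\gamma$ be hyperbolic, and conjugate to the cyclically reduced word $w_1g_1\cdots w_rg_r$. The trace of $\rho_\theta(\gamma)$ is a polynomial in $\theta$, in which the coefficient of $\theta^r$ is
\[
\pm\prod_{i=1}^r\varphi_{\bar w_i}\,\rho_{w_i^+}(g_i)\,\xi_{w_{i+1}}\neq0.
\]
A nonconstant polynomial takes algebraic values at only countably many points. So we can choose $\theta$ such that every hyperbolic element has transcendental trace. The trace of a virtually unipotent matrix is algebraic, so $\rho=\rho_\theta$ is as required.
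\end{proof}

\begin{lemma}\label{closure}
The class of finitely generated groups that have a sharp representation is closed under passing to finite-index overgroups, to retracts, and to free products of two factors.
\end{lemma}

\begin{proof}
Let $\rho_0$ be a sharp representation of a finite-index subgroup $\Gamma_0$ of $\Gamma$. The induced representation $\rho$ is faithful, and $\rho_0$ is a summand of $\rho|_{\Gamma_0}$. If $\gamma$ is not null in $\Gamma$, then by restricting an energy we see that a power $\gamma^n\in\Gamma_0$ is not null in $\Gamma_0$. So $\gamma^n$ is visible and $\rho(\gamma^n)$ is not virtually unipotent, and the same holds for $\gamma$.

An energy on a retract of $\Gamma$ extends to $\Gamma$ by pulling back along the retraction. So an element that is not null in the retract is not null in $\Gamma$, and a sharp representation of $\Gamma$ restricts to a sharp representation of the retract.

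Finally, suppose $A$ and $B$ have sharp representations. After adding trivial summands, we may assume that these have the same dimension and that no nontrivial element acts as a scalar. Since $A$ and $B$ are countable, some line $W$ is preserved by no nontrivial element of either group. Apply Lemma \ref{bend} to $A*B$, with $C_w=I$ and $W_w=W$. We obtain a faithful representation $\rho$ that sends no hyperbolic element to a virtually unipotent matrix. By Mal'cev's theorem, the finitely generated linear group $A*B$ is residually finite, so its hyperbolic elements are visible by Lemma \ref{hyperbolic}.

Now let $\gamma$ lie in a factor, and suppose it is not null in $A*B$. Then it is not null in that factor. So $\rho(\gamma)$ is not virtually unipotent, and the retraction onto the factor shows that $\gamma$ is visible in $A*B$. Hence $\rho$ is sharp.
\end{proof}

\begin{theorem}\label{sharp}
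If $M\in\fP$ is not NPC, then a finite-index subgroup of $\pi_1(M)$ has a sharp representation of dimension $9$.
\end{theorem}

\begin{proof}
Finite covers of $M$ are not NPC, by Theorem \ref{known}\ref{special}, so we may pass to them freely. First arrange that every $\Sigma_v$ has positive genus. Choose a complete finite-area hyperbolic metric on the interior of $\Sigma_v$. Since $\pi_1(\Sigma_v)$ is free, the holonomy lifts to $\SL(2,\R)$. We obtain $j_v:G_v\to\SL(2,\R)$ with kernel $\langle f_v\rangle$, and each $j_v(z_w)$ is unipotent up to sign. By Theorem \ref{known}\ref{efficient}, some finite-index normal subgroup of $\pi_1(M)$ meets every $L_w$ inside $2L_w$. After passing to the corresponding cover and pulling back the metrics and their lifted holonomies, we may assume that each $j_v(z_w)$ is a nontrivial unipotent matrix.

We now use the vertex representations of \cite{Wis26}. Let $E_{ij}$ denote the $3\times3$ matrix units, and define $\eta_v:G_v\to\GL(3,\R)$ by
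\[
f_v\mapsto I+E_{13},\qquad z_w\mapsto I-\frac{a_w}{b_w}E_{13},\qquad x_1\mapsto I-k_vE_{12},\qquad y_1\mapsto I+E_{23},
\]
with the remaining generators sent to $I$. This respects \eqref{presentation} because $[I-k_vE_{12},I+E_{23}]=I-k_vE_{13}$. The representation $\rho_v=j_v\oplus\eta_v$ is faithful, since $\eta_v$ is injective on $\langle f_v\rangle$.

Let $\alpha_w:L_w\to\Q$ be the homomorphism with $\alpha_w(f_w)=1$ and $\alpha_w(f_{\bar w})=0$. For $w\in\partial v$ we have $\eta_v(\iota_wh)=I+\alpha_w(h)E_{13}$. The representation $j_v\circ\iota_w$ is unipotent and nontrivial, and it kills $f_w$. Therefore $\rho_v\circ\iota_w$ is conjugate to
\[
h\longmapsto\begin{pmatrix}1&\alpha_{\bar w}(h)\\0&1\end{pmatrix}\oplus\begin{pmatrix}1&\alpha_w(h)\\0&1\end{pmatrix}\oplus(1).
\]
Up to the order of the summands, this expression is symmetric in $w$ and $\bar w$. So there are matrices $C_w\in\GL(5,\R)$ satisfying \eqref{gluing}.

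Let $W_w$ be the sum of the images of the matrices $\rho_{w^-}(\iota_wh)-I$, for $h\in L_w$. Condition (1) of Lemma \ref{bend} follows from \eqref{gluing} and the normal form above. Explicitly, $W_w$ is the sum of the fixed line of $j_v(z_w)$ in $\R^2$ and the first coordinate axis in $\R^3$, where $v=w^-$. If $w'\in\partial v$ and $\rho_v(g)W_{w'}\subset W_w$, then $j_v(g)$ carries the parabolic fixed point of $z_{w'}$ to that of $z_w$. Distinct cusps give distinct orbits of parabolic points, and the stabilizer in $G_v$ of the fixed point of $z_w$ is $\iota_wL_w$. So $w=w'$ and $g\in\iota_wL_w$, which is condition (2).

Lemma \ref{bend} now gives a faithful representation $\rho:\pi_1(M)\to\GL(5,\R)$ that sends no hyperbolic element to a virtually unipotent matrix. If $g\in G_v$ is not conjugate into an edge group, then $|\operatorname{tr}j_v(g)|>2$. Thus $\rho(\gamma)$ can be virtually unipotent only if $\gamma$ is conjugate into some $L_w$.

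By Lemma \ref{signs}, $M$ has an obstruction. Apply Lemma \ref{realize}(1) to the family in Lemma \ref{extremal}(2). Compose the resulting homomorphism $\psi$ with the embedding $\R^4\rtimes\Sym(4)\to\GL(4,\R)$ that sends a vector $y$ to $\mathrm{diag}(e^{y_1},\dots,e^{y_4})$ and a permutation to its matrix. We obtain a representation $\psi'$ in which every element of $L_w\setminus K_w$ has a positive eigenvalue different from $1$.

So the faithful representation $\rho\oplus\psi'$ sends $\gamma$ to a virtually unipotent matrix only if $\gamma$ is conjugate into some $K_w$. By Theorem \ref{classification}, it is sharp.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equivalence}]
We first show that $\Gamma=\pi_1(M)$ has a sharp representation. A compact manifold with boundary is a retract of its double. So by Lemma \ref{closure} we may assume in turn that $M$ is closed, orientable, and prime, and we may pass to finite covers. If $\Gamma$ is finite there is nothing to prove. If $\Gamma\cong\Z$ or $M$ is NPC, the claim follows from Lemma \ref{raag} and Theorem \ref{known}\ref{special}. Otherwise $M$ is aspherical and not NPC, and we are in one of the three cases of Theorem \ref{known}\ref{covers}. Theorem \ref{sharp} deals with $M\in\fP$.

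Suppose $\Gamma$ is the circle bundle group \eqref{bundle}. The elements of $\langle f\rangle$ are null. By Lemma \ref{raag} for the surface group $\Gamma/\langle f\rangle$, all other elements are visible, and some real representation sends none of them to a virtually unipotent matrix. Add to it the representation with $x_1\mapsto I+eE_{12}$, $y_1\mapsto I+E_{23}$, $f\mapsto I+E_{13}$, and the remaining generators sent to $I$. The latter is injective on $\langle f\rangle$, so the sum is faithful and hence sharp.

Suppose $\Gamma=\Z^2\rtimes_A\Z$ with $A$ Anosov. The elements of $\Z^2$ are null, and all others are visible in the quotient $\Z$. The affine action on $\R^2$ gives a faithful representation in $\GL(3,\R)$ in which every element outside $\Z^2$ has an eigenvalue off the unit circle. This representation is sharp.

Now let $\rho_0$ be a sharp representation of the original group $\Gamma$, and let $\gamma\in\Gamma$. If $\gamma$ is null, then \ref{evu} and \ref{ecat} hold by Lemmas \ref{linear} and \ref{cat}. Condition \ref{evu} implies \ref{eone}, \ref{eunitary} and \ref{echar} directly, and it implies \ref{eretract} by Lemma \ref{visible}. If $\gamma$ is not null, then by sharpness \ref{eone} fails and $\gamma$ is visible. The other five conditions then fail by Lemma \ref{visible}.
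\end{proof}

\end{document}
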